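\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\limp}{\mathbin{\Rightarrow}}
\newcommand{\sat}{\Vdash}
\newcommand{\ent}{\vDash}
\newcommand{\der}{\vdash}
\newcommand{\qimp}{\mathbin{\sqsupset}}
\newcommand{\qconj}{\mathbin{\sqcap}}
\newcommand{\qdisj}{\mathbin{\sqcup}}
\newcommand{\qneg}{\mathop{\boxminus}}
\newcommand{\qeqv}{\mathbin{\equiv}}
\newcommand{\qB}{\mathsf{qB}}
\newcommand{\qb}{\mathsf{qb}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ucS}{{\cup\mathcal{S}}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\ket}[1]{{|#1\rangle}}
\newcommand{\prob}[1]{{\textstyle(\int\!#1)}}
\newcommand{\qif}[3]{{(#1\rhd #2;\,#3)}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\nats}{\mathbb{N}}
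\newcommand{\reals}{\mathbb{R}}
\newcommand{\rats}{\mathbb{Q}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\ERS}{\exists\mathbb{R}^{\Sigma}}
\newcommand{\false}{\mathsf{f}}

\begin{document}

\title{Unbounded and oracle-free axiomatization of exogenous quantum propositional logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exogenous quantum propositional logic (EQPL) is axiomatized over its original semantics, with no isolated set of qubits and no arithmetical oracle. The calculus has decidable axioms and one Archimedean rule, and it is strongly complete for hypotheses that mention finitely many qubits. For arbitrary hypotheses, no analytic set of rules, finitary or not, is sound and strongly complete. The algebraic fragment needs no infinitary rule, and its satisfiability problem is complete for the existential theory of the reals with summation.
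\end{abstract}

\section{Introduction}

EQPL is a logic for quantum states due to Mateus and Sernadas \cite{MS}. Its models are superpositions of classical valuations of a denumerable alphabet of qubits. Its formulae speak about admissible valuations, probabilities, amplitudes and entanglement. It is thus a relative of the probability logic of Fagin, Halpern and Megiddo \cite{FHM}, rather than of the lattice-based logic of Birkhoff and von Neumann.

The main theorem of \cite{MS} asserts completeness under three restrictions. It is \emph{bounded}: there is one calculus for each finite set $F$ of qubits, and only states in which $F$ is not entangled with the other qubits are considered. It is \emph{weak}: it covers valid formulae but not infinite sets of hypotheses. And it is \emph{relative to an oracle}: every arithmetical validity is an axiom.

The closest later work is that of Chadha, Mateus, Sernadas and Sernadas \cite{CMSS}. They obtain a recursive axiomatization and decidability by keeping only algebraic operations and taking amplitudes in the algebraic closure of an arbitrary real closed field. Their completeness theorem is again a weak one, for a finite isolated set of qubits. Complete calculi are also known for other languages, dealing with density operators \cite{LL} and with quantum observations \cite{SRSAH,IOP}.

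Here we keep the whole language and the Hilbert space semantics of \cite{MS}, and determine how far the three restrictions can be lifted.
\begin{itemize}
\item A single calculus, with decidable axioms and one infinitary rule, derives exactly the valid formulae. It is strongly complete whenever the hypotheses mention finitely many qubits, however these are entangled with the others. For arbitrary hypotheses it is strongly complete over coherent families of structures. The infinitary rule is not needed in the algebraic fragment, nor in the presence of the oracle (Theorem~\ref{thm:complete}).
\item The restriction left on the hypotheses cannot be dropped over the original semantics. It was observed in \cite{MS} that finitary rules cannot give strong completeness. We prove that no analytic set of rules can, even with continuum many rules having infinitely many premises each (Theorem~\ref{thm:limit}).
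\item Satisfiability in the algebraic fragment is complete for the class $\ERS$ of Bl\"aser, D\"orfler, Li\'skiewicz and van der Zander \cite{BDLZ}, and so lies in $\mathsf{PSPACE}$ (Theorem~\ref{thm:complexity}).
\end{itemize}
We also show that the bounded calculus, as printed in the arXiv version of \cite{MS}, misses a valid formula (Proposition~\ref{prop:gap}). Our proofs do not rely on its completeness.

Several of the tools are borrowed. The reduction to arithmetic and the shrinking of supports come from \cite{FHM}, and the use of real closed fields in EQPL from \cite{CMSS}. Archimedean rules, with the Lindenbaum construction that goes with them, are standard in probability logic; see \cite{PORM,IIM}. Theorem~\ref{thm:limit} was suggested by the work of Kechris, Louveau and Woodin \cite{KLW} on Borel bases of $\sigma$-ideals of compact sets, although the proof given here is direct. For comparison with Theorem~\ref{thm:complexity}, probability logic with polynomial terms is $\exists\reals$-complete \cite{MII}.

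Section 2 recalls quantum structures and describes what a finite set of qubits can see of them. Section 3 fixes the language. Section 4 presents the calculus and states the three theorems, which are proved in Sections 5, 6 and 7. Section 8 has some closing remarks.

\section{Key design ideas}

Let $\qB=\{\qb_k:k\in\nats\}$. We identify a valuation over $S\subseteq\qB$ with the subset of $S$ that it makes true, and put $\Hil_{[S]}=\ell^2(2^S)$. A unit vector of $\Hil_{[S]}$ \emph{splits at} $G\subseteq S$ if it is the tensor product of unit vectors of $\Hil_{[G]}$ and $\Hil_{[S\setminus G]}$. It is \emph{non factorizable} if it splits at no nonempty proper subset of $S$. For finite $S$, a unit vector $\varphi$ splits at $G$ iff the matrix $(\varphi(A\cup B))_{A\subseteq G,\,B\subseteq S\setminus G}$ has rank one, that is, iff all its $2\times2$ minors vanish.

As in \cite{MS}, a \emph{quantum structure} $\bfw=(V,\cS,\psi,\nu)$ consists of the following data.
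\begin{itemize}
\item A nonempty set $V\subseteq2^\qB$ of admissible valuations.
\item A finite partition $\cS$ of $\qB$ into \emph{blocks}. The set of unions of blocks, including $\emptyset$, is denoted by $\ucS$.
\item A non factorizable unit vector $\psi_{[S]}\in\Hil_{[S]}$ for each block $S$. For $R\in\ucS$, the vector $\psi_{[R]}$ is the tensor product of the vectors of the blocks in $R$, with $\psi_{[\emptyset]}=1$. The state $\psi_{[\qB]}$ must vanish outside $V$.
\item Complex numbers $\nu_{GA}$ for finite $G\subset\qB$ and $A\subseteq G$. If $G\in\ucS$ then $\nu_{GA}=\psi_{[G]}(A)$. Otherwise $\nu_{GA}$ is arbitrary.
\end{itemize}
The structure determines the discrete probability measure $\mu_\bfw(\{v\})=|\psi_{[\qB]}(v)|^2$.

The first idea is that the partition can be read off the state. A complete calculus must therefore be able to infer non entanglement from amplitudes.

\begin{lemma}\label{lem:split}
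Let $G\subseteq R\in\ucS$. Then $\psi_{[R]}$ splits at $G$ iff $G\in\ucS$. In particular, a qubit that is $\mu_\bfw$-almost surely constant forms a block by itself.
\end{lemma}

\begin{proof}
One direction is the definition of $\psi_{[R]}$. Suppose that $\psi_{[R]}=\varphi'\otimes\varphi''$ is a splitting at $G$, and let $S\subseteq R$ be a block. Choose $y\subseteq R\setminus S$ with $c=\psi_{[R\setminus S]}(y)\neq0$. For $v\subseteq S$,
$$\psi_{[S]}(v)=c^{-1}\,\varphi'((v\cup y)\cap G)\,\varphi''((v\cup y)\setminus G).$$
This is a function of $v\cap G$ times a function of $v\setminus G$. Hence $\psi_{[S]}$ splits at $S\cap G$, which must be $\emptyset$ or $S$. So $G\in\ucS$. Finally, if $q$ is almost surely constant then $\psi_{[\qB]}$ splits at $\{q\}$.
\end{proof}

A finite set $F$ of qubits thus consists of some whole blocks and a remainder $R$, and no qubit of $R$ is constant. The second idea is that \emph{this is the only constraint on the remainder}. It is what allows us to dispense with the assumption that $F$ is isolated.

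\begin{lemma}\label{lem:extend}
Let a finite set $F$ be the disjoint union of nonempty sets $B_1,\dots,B_k$, $k\geq0$, and a possibly empty set $R$. Let $\psi_j\in\Hil_{[B_j]}$ be non factorizable unit vectors, and let $p_R$ be a probability distribution on $2^R$ under which no qubit is constant. Put
$$p(A)=p_R(A\cap R)\prod_{j=1}^k|\psi_j(A\cap B_j)|^2\qquad(A\subseteq F),$$
and let $W\subseteq2^F$ contain the support of $p$. Then there is a structure $\bfw$ such that:
\begin{itemize}
\item $V=\{v:v\cap F\in W\}$;
\item the blocks are $B_1,\dots,B_k$ and one infinite set, and $\psi_{[B_j]}=\psi_j$;
\item the marginal of $\mu_\bfw$ on $F$ is $p$.
\end{itemize}
The numbers $\nu_{GA}$ with $G\notin\ucS$ can be prescribed at will.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_m$ be the support of $p_R$. Partition $E=\qB\setminus F$ into $2m$ nonempty sets $D_{l,b}$, where $1\leq l\leq m$ and $b\in\{0,1\}$. Give the block $R\cup E$ the unit vector
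$$\varphi=\sum_{l,b}\sqrt{p_R(C_l)/2}\;\ket{C_l\cup D_{l,b}}.$$
Its marginal on $R$ is $p_R$, so we only have to check that $\varphi$ is non factorizable.

Let $Y$ be the support of $\varphi$. No qubit of $R\cup E$ is constant on $Y$. Suppose that $\varphi$ splits at a nonempty proper subset $P$. Then $Y$ is the product of its projections to $P$ and to the complement of $P$. So a qubit in $P$ and a qubit outside $P$ take all four pairs of values on $Y$. Two qubits of $E$ never do this, since they are either always equal or never both true. Hence $E$ lies on one side, say outside $P$. But a point of $Y$ is determined by its restriction to $E$. So the projection of $Y$ to $P$ is a single point and the qubits of $P$ are constant, a contradiction.
\end{proof}

\section{Language and semantics}

Classical formulae $\alpha$, real terms $t$, complex terms $u$ and quantum formulae $\gamma$ are those of \cite{MS}:
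\begin{align*}
\alpha&:=\top\mid\qb\mid(\neg\alpha)\mid(\alpha\limp\alpha)\\
t&:=x\mid r\mid\prob\alpha\mid(t+t)\mid(t\,t)\mid\re(u)\mid\im(u)\mid\arg(u)\mid|u|\\
u&:=z\mid a_{GA}\mid(t+it)\mid te^{it}\mid\overline u\mid(u+u)\mid(u\,u)\mid\qif{\alpha}{u}{u}\\
\gamma&:=\alpha\mid(t\leq t)\mid[G]\mid(\qneg\gamma)\mid(\gamma\qimp\gamma).
\end{align*}
Here $x$ and $z$ range over real variables $x_k$ and complex variables $z_k$, the set $G\subset\qB$ is finite, $A\subseteq G$, and $a_{GA}$ is our notation for the amplitude term $\ket\top_{GA}$. For convenience $\top$ is primitive. A constant $r$ is a rational number or a computable real, given by a program for rationals $r_n$ with $|r-r_n|\leq2^{-n}$. Decidability claims refer to well formed inputs. We take $\arg$ with values in $(-\pi,\pi]$ and $\arg(0)=0$.

Let $\bfw$ be a structure and $\rho$ an assignment of numbers to the variables. Arithmetical symbols have their usual meaning, and the other clauses are these:
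\begin{itemize}
\item $\prob\alpha$ denotes $\mu_\bfw(\{v:v\text{ satisfies }\alpha\})$, and $a_{GA}$ denotes $\nu_{GA}$;
\item $\bfw\rho\sat\alpha$ iff every $v\in V$ satisfies $\alpha$;
\item the \emph{alternative term} $\qif{\alpha}{u_1}{u_2}$ has the value of $u_1$ if $\bfw\rho\sat\alpha$, and that of $u_2$ otherwise;
\item $\bfw\rho\sat[G]$ iff $G\in\ucS$;
\item $\qneg$ and $\qimp$ are two-valued negation and implication.
\end{itemize}

The connectives $\qconj,\qdisj,\qeqv$, the relations $<$ and $=$, subtraction, powers and finite sums are abbreviations. A real term $t$ in a complex position stands for $t+i0$. The empty quantum conjunction is $(0\leq0)$, and $\false$ is its negation. For $A\subseteq G$, let $m_{GA}$ be the classical conjunction of literals describing the valuation $A$ over $G$, with $m_{\emptyset\emptyset}=\top$.

An expression is \emph{over} $F$ if all the qubits it mentions, including those in subscripts, belong to $F$. It is \emph{algebraic} if it contains neither $\arg$ nor $te^{it}$ and its constants are rational. A formula is \emph{arithmetical} if it is built by the quantum connectives from comparisons of terms without probability, amplitude or alternative subterms.

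We shall also evaluate formulae without a structure. Call \emph{basic} the formulae $\alpha$ and $[G]$, the variables, and the probability, amplitude and alternative terms. A \emph{reading} $I$ gives an arbitrary truth value to each basic formula and an arbitrary number of the right sort to each basic term. It extends to all terms and formulae by true arithmetic and the truth tables of $\qneg$ and $\qimp$. Each pair $\bfw\rho$ determines a reading.

As an example, let $F=\{\qb_0,\qb_1\}$. The formula
\begin{equation}\label{eq:example}
([F]\qconj(a_{F\emptyset}=1))\qimp[\{\qb_0\}]
\end{equation}
holds in every structure. Indeed, its antecedent forces $\psi_{[F]}=\ket{00}$, and Lemma~\ref{lem:split} applies. By contrast, $[F]$ holds in all the structures considered by the $F$-bounded semantics, but it is not valid.

\section{Axiomatization}

We write $\Gamma\ent\eta$ if every pair $\bfw\rho$ satisfying $\Gamma$ satisfies $\eta$. The bounded entailment $\Gamma\ent_F\eta$ of \cite{MS} considers only structures with $F\in\ucS$, so it amounts to $\Gamma\cup\{[F]\}\ent\eta$.

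A third entailment describes an infinite system through its finite parts. Let $F_n=\{\qb_k:k<n\}$. A \emph{coherent family} is an assignment $\rho$ with a sequence of structures $\bfw_n$ such that, for $m\geq n$, the pairs $\bfw_m\rho$ and $\bfw_n\rho$ agree on all terms and formulae over $F_n$. It satisfies a formula if $\bfw_n\rho$ does for all large $n$. We write $\ent_c$ for entailment over coherent families.

The calculus has two rules:
\begin{itemize}
\item from $\gamma_1$ and $\gamma_1\qimp\gamma_2$ infer $\gamma_2$ \quad[QMP];
\item from $\gamma\qimp(n\,t\leq s)$ for all $n\in\nats$ infer $\gamma\qimp(t\leq0)$ \quad[Arch].
\end{itemize}
Here, and below, $s$ is a real term. The \emph{logical axioms} are taken from \cite{MS}:
\begin{itemize}
\item all classical tautologies \quad[CTaut];
\item all tautologies in the connectives $\qneg,\qimp$ \quad[QTaut];
\item $(\alpha_1\limp\alpha_2)\qimp(\alpha_1\qimp\alpha_2)$ \quad[Lift];
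\item $(\alpha_1\qconj\alpha_2)\qimp(\alpha_1\wedge\alpha_2)$ \quad[Ref];
\item $\alpha\qimp(\qif{\alpha}{u_1}{u_2}=u_1)$ and $(\qneg\alpha)\qimp(\qif{\alpha}{u_1}{u_2}=u_2)$ \quad[If].
\end{itemize}
The \emph{probability axioms} are:
\begin{itemize}
\item $\prob\top=1$ \quad[PUnit];
\item $0\leq\prob\alpha$ \quad[PPos];
\item $(\neg\alpha)\qimp(\prob\alpha=0)$ \quad[PNull];
\item $\prob\alpha=\sum_A\prob{m_{FA}}$, for $\alpha$ over a finite $F$, where $A$ ranges over the valuations over $F$ that satisfy $\alpha$ \quad[PSum].
\end{itemize}
The \emph{entanglement axioms} come next. In [Tens], [Born] and [Split], the sets $G$ and $H$ are disjoint, $A,A'\subseteq G$ and $B,B'\subseteq H$, and $a(A,B)$ stands for $a_{G\cup H,A\cup B}$.
\begin{itemize}
\item $[\emptyset]\qconj(a_{\emptyset\emptyset}=1)$ \quad[Empty];
\item $([G]\qconj[H])\qimp([G\cup H]\qconj[G\setminus H])$ \quad[Ring];
\item $([G]\qconj[H])\qimp(a(A,B)=a_{GA}\,a_{HB})$ \quad[Tens];
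\item $[G]\qimp(\prob{m_{G\cup H,A\cup B}}=|a_{GA}|^2\,\prob{m_{HB}})$ \quad[Born];
\item $([G\cup H]\qconj\sigma)\qimp[G]$, where $\sigma$ is the quantum conjunction of all the equations $a(A,B)\,a(A',B')=a(A,B')\,a(A',B)$ \quad[Split];
\item $((\prob q=0)\qdisj(\prob q=1))\qimp[\{q\}]$, for $q\in\qB$ \quad[Sharp].
\end{itemize}
Finally, the \emph{arithmetical axioms} are:
\begin{itemize}
\item all results of substituting terms for the variables of a valid algebraic arithmetical formula \quad[RCF];
\item $(r_n-2^{-n}\leq r)\qconj(r\leq r_n+2^{-n})$ \quad[Const];
\item $\big|te^{is}-t\sum_{k<n}(is)^k/k!\big|\leq|t|\,|s|^n/n!$, for $n\geq1$ \quad[Exp];
\item $(u=|u|e^{i\arg(u)})\qconj(-\pi<\arg(u))\qconj(\arg(u)\leq\pi)\qconj((u=0)\qimp(\arg(u)=0))$ \quad[Arg].
\end{itemize}
We write $\Gamma\der\eta$ if $\eta$ belongs to the least set that contains $\Gamma$ and the axioms and is closed under both rules.

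The set of axioms is decidable. For [RCF] this follows from Tarski's theorem \cite{Tarski}, because a formula is a substitution instance of only finitely many formulae up to renaming. Axioms [Empty], [Ring] and [Tens] are variants of axioms of \cite{MS}. Axiom [Born] lets us compute probabilities in the presence of qubits that are not isolated. Axioms [Split] and [Sharp] express Lemma~\ref{lem:split}.

Two finitary calculi are obtained by dropping [Arch], [Const], [Exp] and [Arg]. In $\der_{\mathrm{alg}}$ we use only algebraic formulae. In $\der_{\mathrm{or}}$ we use the whole language and add the axiom [Oracle] of \cite{MS}, which consists of the substitution instances of all valid arithmetical formulae.

As a sample derivation, we show that each of the three calculi proves, for $\alpha$ over a finite $F$,
\begin{equation}\tag*{[Adm]}
\alpha\qeqv((\neg m_{FA_1})\qconj\dots\qconj(\neg m_{FA_l})),
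\end{equation}
where $A_1,\dots,A_l$ are the valuations over $F$ that falsify $\alpha$. If $l=0$, both sides are axioms. Otherwise, each $\alpha\limp(\neg m_{FA_j})$ is a tautology, so [Lift] gives the implication from left to right. By [Ref], the right side implies the classical conjunction $\beta$ of the $\neg m_{FA_j}$. Since $\beta\limp\alpha$ is a tautology, [Lift] gives $\beta\qimp\alpha$.

We can now state the results.

\begin{theorem}\label{thm:complete}
Let $\Gamma$ be a set of formulae and $\eta$ a formula.
\begin{enumerate}
\item[(a)] If $\Gamma$ mentions finitely many qubits, then $\Gamma\der\eta$ iff $\Gamma\ent\eta$. In particular, $\der\eta$ iff $\ent\eta$. Moreover, for $\Gamma$ and $\eta$ over $F$, we have $\Gamma\cup\{[F]\}\der\eta$ iff $\Gamma\ent_F\eta$.
\item[(b)] For arbitrary $\Gamma$, we have $\Gamma\der\eta$ iff $\Gamma\ent_c\eta$.
\item[(c)] $\der_{\mathrm{or}}\eta$ iff $\ent\eta$. If $\eta$ is algebraic, then $\der_{\mathrm{alg}}\eta$ iff $\ent\eta$.
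\end{enumerate}
\end{theorem}

For the whole language, an oracle or an infinitary rule is unavoidable, since validity is not recursively enumerable. This is noted in \cite{MS}. It follows from the unsolvability of Hilbert's tenth problem, because $\im(1e^{i\pi x})=0$ says that $x$ is an integer.

To see that the hypothesis in (a) is also unavoidable, let $L$ be the countable set of all formulae. A \emph{rule system} is any set $\cR\subseteq2^L\times L$ of pairs (premises, conclusion), axioms being rules without premises. It derives from $\Gamma$ the members of the least superset of $\Gamma$ closed under $\cR$. It is \emph{sound} if $\Delta\ent\eta$ for all $(\Delta,\eta)\in\cR$. It is \emph{strongly complete} if it derives $\eta$ from $\Gamma$ whenever $\Gamma\ent\eta$.

The system of all sound rules trivially has both properties, so some definability condition must be imposed. We ask only that $\cR$ be an analytic subset of the Polish space $2^L\times L$. This covers every countable system, effective or not, and every Borel family of infinitary rules.

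\begin{theorem}\label{thm:limit}
No analytic rule system is sound and strongly complete for $\ent$. The same is true for the algebraic fragment.
\end{theorem}

The problem $\Sigma$-ETR of \cite{BDLZ} asks for the truth of an existential sentence over $(\reals,0,1,+,\cdot,\leq)$ whose terms may contain summation operators $\sum_{e=0}^1$. The class $\ERS$ is its closure under polynomial time many-one reductions. In the next statement, formulae are written without abbreviations, sets of qubits are listed, and rationals are given in binary.

\begin{theorem}\label{thm:complexity}
Satisfiability of algebraic formulae is $\ERS$-complete. In particular, validity of algebraic formulae is decidable in polynomial space.
\end{theorem}

Before turning to the proofs, we show that the axioms of \cite{MS} have to be strengthened even in the bounded case. Labels in the next proof refer to the arXiv version of that paper.

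\begin{proposition}\label{prop:gap}
For $F=\{\qb_0,\qb_1\}$, the valid formula \eqref{eq:example} is not derivable in the calculus $\der_F$ of that version.
\end{proposition}

\begin{proof}
Consider the following reading. A classical formula is true iff it is a tautology, and $[G]$ is true iff $G\in\{\emptyset,F\}$. The terms $a_{\emptyset\emptyset}$ and $a_{F\emptyset}$ have value $1$, and all other amplitude terms have value $0$. The term $\prob\alpha$ has value $1$ if the valuation $\emptyset$ satisfies $\alpha$, and $0$ otherwise. Alternative terms are evaluated according to their guards.

Both forms of modus ponens preserve truth. The logical axioms, [Oracle], [Empty], [Unit], [Prob], [NEtg$F$], [NEtg$\cup$] and [NEtg$\setminus$] hold by inspection, and [NAdm] holds vacuously. The remaining axiom, [NEtg$|$], says that if $[G_2]$ holds and $G_1\subseteq G_2$, then $[G_1]$ is equivalent to the conjunction of the equations
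$$a_{G_2,A\cup B}=a_{G_1A}\,a_{G_2\setminus G_1,B}.$$
Both sides are true if $G_1$ is $\emptyset$ or $G_2$. Both are false if $G_2=F$ and $G_1$ is a singleton, since $1\neq0\cdot0$. So every $F$-theorem is true in this reading, whereas \eqref{eq:example} is false.
\end{proof}

The reason is that the amplitude terms of an entangled set are unconstrained. The equations above can therefore fail although the vector over $F$ is a product. Axiom [Split] removes this possibility.

\section{Proof of completeness}

We begin with soundness. Every reading satisfies [QTaut], [Oracle] and the arithmetical axioms; for [Exp], this is Taylor's estimate. Both rules preserve truth in every reading. The other logical axioms, the probability axioms, [Empty], [Ring] and [Tens] hold in every structure by definition. Axiom [Born] holds because $\psi_{[\qB]}=\psi_{[G]}\otimes\psi_{[\qB\setminus G]}$ when $G\in\ucS$. Axioms [Split] and [Sharp] hold by Lemma~\ref{lem:split}. The eventual values along a coherent family form a reading, which therefore satisfies all the axioms too. This proves the implications from left to right in Theorem~\ref{thm:complete}.

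For the converse, we pass from consistent sets to readings, and from readings to structures. Let $\Phi$ be a set of formulae over a finite $F$. Let $C$ consist of the classical formulae occurring in $\Phi$, the qubits of $F$, and the formulae $m_{GA}$ with $G\subseteq F$. Define $\Ax(F,\Phi)$ to consist of:
\begin{itemize}
\item {[Adm]} and [PSum], for this $F$ and all $\alpha\in C$;
\item {[PUnit]}, together with [PPos] and [PNull] for the formulae $m_{FA}$;
\item {[If]}, for the alternative terms occurring in $\Phi$;
\item all entanglement axioms over $F$.
\end{itemize}
All these formulae are theorems. If $\Phi$ is finite, or algebraic, then so is $\Ax(F,\Phi)$. Call $\Gamma$ \emph{consistent} if $\Gamma\not\der\false$. We need two lemmas.

\begin{lemma}[Reading existence]\label{lem:reading}
If $\Gamma$ is consistent, then some reading satisfies $\Gamma$ and all theorems.
\end{lemma}

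\begin{lemma}[Model existence]\label{lem:model}
Let a reading $I$ satisfy $\Ax(F,\Phi)$, and let $\rho$ be its restriction to the variables. Then there is a structure $\bfw$ such that $\bfw\rho$ and $I$ agree on all terms and formulae occurring in $\Phi$.
\end{lemma}

We first derive the theorem from them. The deduction theorem holds for $\der$. Indeed, the set $\{\eta:\Gamma\der\gamma\qimp\eta\}$ contains $\Gamma$, $\gamma$ and the axioms, and it is closed under [QMP]. It is closed under an instance of [Arch] with antecedent $\delta$, by the instance with antecedent $\gamma\qconj\delta$.

So if $\Gamma\not\der\eta$, the set $\Gamma\cup\{\qneg\eta\}$ is consistent. Let $I$ be a reading given for it by Lemma~\ref{lem:reading}. For (a), choose a finite $F$ containing the qubits of $\Gamma$ and $\eta$, and apply Lemma~\ref{lem:model} with $\Phi$ the set of all formulae over $F$. This gives a model of $\Gamma\cup\{\qneg\eta\}$. For (b), do the same for each $F_n$. The resulting structures form a coherent family, because each agrees with $I$ over its $F_n$.

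For (c), let $\eta$ be a valid formula over $F$. Let $\theta$ be the implication from the conjunction of $\Ax(F,\{\eta\})$ to $\eta$. By Lemma~\ref{lem:model}, $\theta$ is true in every reading. For each truth assignment $\tau$ to the basic formulae that are atoms of $\theta$, form $\theta_\tau$ by replacing these atoms by $(0\leq0)$ or $\false$ accordingly. Replacing the maximal basic terms of $\theta_\tau$ by distinct variables yields a valid arithmetical formula, since a reading may give these terms any values. So $\theta_\tau$ is an instance of [Oracle], and of [RCF] if $\eta$ is algebraic. Now $\theta$ follows tautologically from $(0\leq0)$ and the finitely many $\theta_\tau$. Then [QMP] yields $\eta$.

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:reading}]
Enumerate the formulae $\gamma_k$ and the pairs $(t_k,s_k)$ of real terms. We enlarge $\Gamma$ in stages, preserving consistency. At stage $k$, first add $\gamma_k$ or $\qneg\gamma_k$. Then add either $(t_k\leq0)$ or $\qneg(n\,t_k\leq s_k)$ for some $n$. One of these choices is consistent. Otherwise the current set would derive $\qneg(t_k\leq0)$ and every $(n\,t_k\leq s_k)$, and [Arch] with antecedent $(0\leq0)$ would make it inconsistent.

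Let $T$ be the union of the stages. It decides every formula, and its finite subsets are consistent. Hence it contains all theorems, and membership in $T$ obeys the truth tables of $\qneg$ and $\qimp$.

Identify real terms $t$ and $s$ when $(t=s)\in T$. By [RCF], the classes form a totally ordered commutative ring containing $\rats$. By construction, whenever $t>0$ and $s$ is arbitrary, we have $nt>s$ for some $n$. So the ring is Archimedean, and
$$h(t)=\sup\{c\in\rats:(c\leq t)\in T\}$$
embeds it in $\reals$ as an ordered ring. In particular, $(t\leq s)\in T$ iff $h(t)\leq h(s)$. For complex terms, put $h(u)=h(\re(u))+ih(\im(u))$.

We check that $h$ respects all the arithmetical symbols.
\begin{itemize}
\item By [RCF], it commutes with sums, products, conjugation, $\re$, $\im$ and $t+is$. It commutes with the modulus because $0\leq|u|$ and $|u|^2=\re(u)^2+\im(u)^2$ are in $T$.
\item By [Const], $h(r)=r$.
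\item Applying $h$ to [Exp] and letting $n\to\infty$ gives $h(te^{is})=h(t)e^{ih(s)}$.
\item Then [Arg] gives $h(\arg(u))=\arg(h(u))$.
\end{itemize}
Let $I$ agree with $h$ on basic terms and with membership in $T$ on basic formulae. By induction, $I$ agrees with $h$ on all terms, and the formulae true in $I$ are exactly those in $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
We extract from $I$ the data required by Lemma~\ref{lem:extend}.

\emph{Valuations and probabilities.} Let $W$ be the set of $A\subseteq F$ such that $\neg m_{FA}$ is false in $I$, and put $p(A)=I\prob{m_{FA}}$. By the probability axioms, $p$ is a probability distribution supported in $W$, and $I\prob\alpha$ is the $p$-probability of $\alpha$ for every $\alpha\in C$. By [Adm], a formula $\alpha\in C$ is true in $I$ iff every $A\in W$ satisfies it.

\emph{Blocks.} Let $U$ be the set of $G\subseteq F$ such that $[G]$ is true in $I$. By [Empty] and [Ring], $U$ contains $\emptyset$ and is closed under union and difference, hence under intersection. Its minimal nonempty members $B_1,\dots,B_k$ are therefore disjoint, and $U$ is the set of their unions. Put $K=B_1\cup\dots\cup B_k$ and $R=F\setminus K$.

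\emph{Vectors.} Define $\psi_j(A)=I(a_{B_jA})$ for $A\subseteq B_j$. By [Born] with $H=\emptyset$, the function $|\psi_j|^2$ is the marginal of $p$ on $B_j$. So $\psi_j$ is a unit vector. If it split at a nonempty proper subset $G$ of $B_j$, then [Split] would give $G\in U$, against minimality. So $\psi_j$ is non factorizable. By [Empty] and [Tens],
\begin{equation}\label{eq:product}
I(a_{GA})=\prod_{B_j\subseteq G}\psi_j(A\cap B_j)\qquad(G\in U,\ A\subseteq G).
\end{equation}

\emph{Remainder.} Let $p_R$ be the marginal of $p$ on $R$. If some $q\in R$ were constant, [Sharp] would give $\{q\}\in U$, and so $q\in K$. Thus no qubit of $R$ is constant. By [Born] with $G=K$ and $H=R$, together with \eqref{eq:product}, the distribution $p$ has the product form required in Lemma~\ref{lem:extend}.

Take the structure $\bfw$ given by that lemma, with $\nu_{GA}=I(a_{GA})$ for all finite $G\notin\ucS$. The finite members of $\ucS$ are exactly the members of $U$. So $\bfw\rho$ agrees with $I$ on the formulae $[G]$ over $F$ and, by \eqref{eq:product}, on the amplitude terms over $F$. By the first step, it agrees with $I$ on $\alpha$ and on $\prob\alpha$ for every $\alpha\in C$. An induction on terms, using [If] for alternative terms, and then on formulae completes the proof.
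\end{proof}

\section{Proof of the impossibility of full strong completeness}

We show that a sound and strongly complete rule system can recognize the well founded trees. Here a \emph{tree} is a nonempty, prefix closed set of finite words of positive integers. It is \emph{well founded} if it has no infinite branch. Trees form a Polish space in the product topology. We use one classical fact: the set of well founded trees is complete coanalytic, and hence not analytic \cite[Section 27.A]{Kechris}.

Let $f\in\nats^\nats$ have finitely many zeros. Define a structure $\bfw_f$ and an assignment $\rho_f$ as follows.
\begin{itemize}
\item All valuations are admissible.
\item Each $\qb_k$ with $f(k)=0$ is a block, in the state $(\ket0+\ket1)/\sqrt2$.
\item The other qubits form a single block, in the non factorizable state $(\ket{00\cdots}+\ket{11\cdots})/\sqrt2$.
\item $\nu_{GA}=0$ for $G\notin\ucS$.
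\item $\rho_f(x_k)=f(k)$ and $\rho_f(z_k)=0$.
\end{itemize}

Let $d(\eta)$ be the least natural number exceeding the indices of all qubits and real variables in $\eta$. The truth of $\eta$ at $\bfw_f\rho_f$ depends only on the first $d(\eta)$ values of $f$. Indeed, among the first $d(\eta)$ qubits, those with $f(k)=0$ are independent fair coins and the others are copies of one further fair coin. Also, $[G]$ holds iff $f$ vanishes on the indices of $G$. In that case $a_{GA}$ denotes $2^{-|G|/2}$, and otherwise it denotes $0$. So for a word $s$ of natural numbers of length at least $d(\eta)$, we may write $s\sat\eta$ for the common truth value at all $f$ extending $s$.

Given a tree $T$, let $T^*$ be the set of words $s_0\,0\,s_1\,0\cdots0\,s_j$ with $j\geq0$ and $s_0,\dots,s_j\in T$. This set is prefix closed, and $s\in T^*$ implies $s0\in T^*$. Define
$$\Theta_T=\{\eta\in L:\ s\sat\eta\text{ for all }s\in T^*\text{ of length }d(\eta)\}.$$
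Any greater length gives the same condition. Since $T^*$ has words of every length, $\false\notin\Theta_T$.

Suppose now that $\cR$ is sound and strongly complete. There are two cases.

\begin{description}
\item[a)] \emph{$T$ has an infinite branch $b$.} Consider the sequences $f=s\,0\,b$ with $s\in T^*$. Each has finitely many zeros, and all its prefixes lie in $T^*$. Conversely, each word of $T^*$ is a prefix of one of them. Hence $\Theta_T$ is exactly the set of formulae true at all the corresponding pairs $\bfw_f\rho_f$. By soundness, $\Theta_T$ is closed under $\cR$.

\item[b)] \emph{$T$ is well founded.} We claim that $\Theta_T$ has no model. It contains the following algebraic formulae:
\begin{enumerate}
\item $(0\leq x_k)$ and $\qneg((j<x_k)\qconj(x_k<j+1))$, for all $j,k\in\nats$;
\item $\qneg((x_0=n_0)\qconj\dots\qconj(x_l=n_l))$, for each word $n_0\cdots n_l\notin T^*$;
\item $((x_{k_1}=0)\qconj\dots\qconj(x_{k_n}=0))\qimp(\prob{m_{GA}}=2^{-n})$, for each set $G=\{\qb_{k_1},\dots,\qb_{k_n}\}$ of $n$ qubits and each $A\subseteq G$.
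\end{enumerate}
Suppose that $\bfw\rho$ satisfies them, and put $f(k)=\rho(x_k)$. By 1 and 2, $f$ is a sequence of natural numbers with all its prefixes in $T^*$. If $f$ had finitely many zeros, the part after the last zero (or $f$ itself, if there is none) would be an infinite branch of $T$. So $f$ has infinitely many zeros. By 3, $\mu_\bfw(\{v\})\leq2^{-n}$ for all $v$ and $n$. Then $\psi_{[\qB]}=0$, which is absurd.

Thus $\Theta_T\ent\false$, and $\cR$ derives $\false$ from $\Theta_T$. As $\false\notin\Theta_T$, the set $\Theta_T$ is not closed under $\cR$.
\end{description}

We have proved that
$$T\text{ is well founded}\iff\exists(\Delta,\eta)\in\cR\ \ (\Delta\subseteq\Theta_T\text{ and }\eta\notin\Theta_T).$$
For each word $s$, the condition $s\in T^*$ is clopen in $T$. So for each formula $\eta$, the condition $\eta\in\Theta_T$ is closed in $T$. The condition in parentheses is therefore Borel in $(T,\Delta,\eta)$. If $\cR$ were analytic, the set of well founded trees would be a projection of an analytic set, and so analytic. This is a contradiction.

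The argument is unchanged if $L$ is the set of algebraic formulae. This proves Theorem~\ref{thm:limit}.\qed

\section{Proof of the complexity classification}

We use two results of \cite{BDLZ}. First, $\ERS\subseteq\mathsf{PSPACE}$. Second, $\ERS$ is the class of languages accepted in polynomial time by nondeterministic real RAMs with a $\mathsf{VNP}_\reals$ oracle. Such a machine can begin by running a nondeterministic polynomial time computation. So $\ERS$ is closed under nondeterministic polynomial time many-one reductions, and for membership it suffices to give a reduction of this kind to $\Sigma$-ETR.

\subsection*{Membership}

Let $\gamma$ be an algebraic formula of length $n$, and let $F$ be the set of its qubits. Let $C$ be the set of classical formulae occurring in $\gamma$ as atoms, as guards or under $\int$. Let $\mathcal G$ be the family of sets $G$ occurring in its atoms $[G]$ and terms $a_{GA}$. Each of $F$, $C$ and $\mathcal G$ has at most $n$ elements. The reduction guesses the following data.
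\begin{itemize}
\item A partition of $F$ into nonempty sets $B_1,\dots,B_k$ and a possibly empty set $B_0=R$. Call the unions of sets among $B_1,\dots,B_k$ \emph{regular}.
\item For $0\leq j\leq k$, a set $Y_j\subseteq2^{B_j}$ of at most $6n+1$ valuations.
\item A set $C^+\subseteq C$ and, for each $\alpha\in C\setminus C^+$, a valuation over $F$ satisfying $C^+$ and falsifying $\alpha$. These valuations are checked at once.
\item For each non regular $G\in\mathcal G$ disjoint from $R$, an index $j\geq1$ and the position of a $2\times2$ minor for the splitting of $B_j$ at $G\cap B_j$.
\end{itemize}

Introduce unknown vectors $\psi_j\in\Hil_{[B_j]}$ vanishing outside $Y_j$, for $0\leq j\leq k$. For $\alpha\in C$, put
$$P_\alpha=\sum_{e\in\{0,1\}^F}\chi_\alpha(e)\prod_{j=0}^k\ \sum_{y\in Y_j}|\psi_j(y)|^2\,\delta_{j,y}(e).$$
Here $\delta_{j,y}$ is the product of factors $e_q$ or $1-e_q$, for $q\in B_j$, that tests whether $e$ agrees with $y$ on $B_j$. The polynomial $\chi_\alpha$ is given by $\chi_\top=1$, $\chi_q=e_q$, $\chi_{\neg\alpha}=1-\chi_\alpha$ and $\chi_{\alpha\limp\beta}=1-\chi_\alpha(1-\chi_\beta)$. With $|F|$ nested summation operators, $P_\alpha$ has polynomial length.

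The reduction outputs the sentence saying that the unknowns can be chosen so that:
\begin{enumerate}
\item each $\psi_j$ is a unit vector;
\item no qubit of $R$ is constant under $|\psi_0|^2$;
\item the guessed minors are nonzero;
\item $P_\alpha=1$ for all $\alpha\in C^+$;
\item $\gamma$ holds under the following translation. A classical atom or guard is true iff it is in $C^+$, and $[G]$ is true iff $G$ is regular. The term $\prob\alpha$ becomes $P_\alpha$. The term $a_{GA}$ becomes $\prod_{j\geq1,\,B_j\subseteq G}\psi_j(A\cap B_j)$ if $G$ is regular, and a new unknown depending on $(G,A)$ otherwise.
\end{enumerate}
Complex numbers, moduli and rational constants are eliminated by auxiliary real unknowns, a bounded number for each subterm. The result is an instance of $\Sigma$-ETR of polynomial length.

Suppose that this sentence is true. Write each $\psi_j$ with $j\geq1$ as a tensor product of non factorizable unit vectors. Apply Lemma~\ref{lem:extend} to these factors, with $p_R=|\psi_0|^2$ and with $W$ the set of valuations over $F$ satisfying $C^+$. Conditions 1, 2 and 4 give its hypotheses. In the resulting structure, the true members of $C$ are exactly those of $C^+$. Regular sets belong to $\ucS$ and have the amplitudes used in 5. A non regular $G\in\mathcal G$ does not belong to $\ucS$: either it meets the infinite block, or by 3 some $\psi_j$ does not split at $G\cap B_j$. So the amplitudes of such a $G$ can be prescribed, and $\gamma$ is satisfiable.

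Conversely, let $\bfw\rho\sat\gamma$. Take for $B_1,\dots,B_k$ the blocks contained in $F$, with their vectors. Take for $\psi_0$ the square root of the marginal of $\mu_\bfw$ on $R$, and for $C^+$ the true members of $C$. Lemma~\ref{lem:split} gives condition 2, and non factorizability provides nonzero minors. All the requirements are now met, except possibly the bound on the supports.

We shrink the supports for $j=0,\dots,k$ in turn. If $j\geq1$, protect the points $A\cap B_j$ for the terms $a_{GA}$ in $\gamma$, and the four points of each chosen minor of $\psi_j$. If $j=0$, protect for each $q\in R$ two points of the support that differ at $q$. At most $5n$ points are protected. With the other vectors fixed,
$$\big(\|\psi_j\|^2,(P_\alpha)_{\alpha\in C}\big)=\sum_{y\subseteq B_j}|\psi_j(y)|^2\,\xi_y$$
for certain vectors $\xi_y\in\reals^{1+|C|}$. By Carath\'eodory's theorem for cones, the contribution of the unprotected points is a nonnegative combination of at most $n+1$ of their vectors $\xi_y$. Replace the unprotected amplitudes by the square roots of these coefficients, and by zero elsewhere. Conditions 1--5 are preserved, and the support of $\psi_j$ now has at most $6n+1$ points. So some guess yields a true sentence.

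\subsection*{Hardness}

Let $\exists\vec x\,\phi$ be an instance of $\Sigma$-ETR, with its summation variables renamed apart. We simulate its terms with independent random bits. A \emph{coin} is a new qubit $q$ for which we assert $[\{q\}]$. It is \emph{fair} if we also assert $2\prob q=1$. In every model of these assertions the coins are independent, and by Lemma~\ref{lem:extend} any choice of their biases is realized in some structure. Let $M$ be a new real variable, and assert $0<M$.

To each occurrence $t$ of a subterm of $\phi$ we attach a Boolean circuit $\beta_t$ and a positive term $c_t$ in the variable $M$. The inputs of $\beta_t$ are the summation variables free in $t$ and some coins. Disjoint occurrences use disjoint sets of coins. Reading true as $+1$ and false as $-1$, we ensure that
\begin{equation}\label{eq:mean}
t=c_t\,\mathbb E[\beta_t]
\end{equation}
for all values in $\{0,1\}$ of the free summation variables.
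\begin{itemize}
\item For $t=1$, $t=0$ or a summation variable $t=e$, let $c_t=1$. Let $\beta_t$ be, respectively, $\top$, a fair coin, or the disjunction of $e$ with a fair coin.
\item For an existential variable $t=x$, let $c_t=M$. Let $\beta_t$ be a coin $q$, and assert $M(2\prob q-1)=x$.
\item For $t=t_1t_2$, let $c_t=c_{t_1}c_{t_2}$ and $\beta_t=(\beta_{t_1}\Leftrightarrow\beta_{t_2})$.
\item For $t=t_1+t_2$, let $c_t=c_{t_1}+c_{t_2}$. Take a coin $q$ and assert $c_t\prob q=c_{t_1}$. Let $\beta_t$ output $\beta_{t_1}$ if $q$ is true, and $\beta_{t_2}$ otherwise.
\item For $t=\sum_{e=0}^1t_1$, let $c_t=2c_{t_1}$. Obtain $\beta_t$ from $\beta_{t_1}$ by replacing the input $e$ with a fair coin.
\end{itemize}
Equation \eqref{eq:mean} follows by induction from independence. Both $\beta_t$ and $c_t$ have size linear in that of $t$.

Now let $t$ be a maximal term of $\phi$, and let $\beta_t$ have $g$ gates. Take a further fair coin for each gate. Let the classical formula $\alpha_t$ say that each of these coins has the value that its gate computes from the coins attached to the inputs of that gate, and that the output is true. This formula has polynomial length. For given input coins, exactly one of the $2^g$ values of the gate coins is correct. Hence $\prob{\alpha_t}$ denotes $2^{-g}\Pr[\beta_t\text{ is true}]$, and
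$$t=c_t\,\big(2^{g+1}\prob{\alpha_t}-1\big).$$
Replace each maximal term of $\phi$ by this expression, use quantum connectives in place of the Boolean ones, and conjoin all the assertions made. The result is an algebraic formula $\gamma$, computable in polynomial time.

Any model of $\gamma$ gives a solution of $\phi$. Conversely, given a solution, choose a positive $M$ larger than the absolute values of its coordinates. All the asserted biases then lie in $(0,1)$, so $\gamma$ has a model. This proves Theorem~\ref{thm:complexity}.\qed

\section{Concluding remarks}

Of the three restrictions in the completeness theorem of \cite{MS}, boundedness can be removed outright. The oracle can be removed outright in the algebraic fragment. In the whole language it can be replaced by one Archimedean rule, and no recursively enumerable finitary calculus would do. Strong completeness holds for hypotheses about finitely many qubits, and it is out of reach of every analytic rule system for arbitrary hypotheses.

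Theorem~\ref{thm:complete}(b) locates this last obstruction in the semantics. The theory $\Theta_T$ of a well founded tree has no model because it forces infinitely many independent fair coins, which no countable superposition of valuations can provide. Coherent families can provide them, and over coherent families the calculus is strongly complete with no restriction.

The hardness proof of Section 7 uses no amplitude terms, and it uses non entanglement only for single qubits. So the step from $\exists\reals$ in probability logic to $\ERS$ in EQPL is already caused by the ability to declare many qubits independent. It would be interesting to know whether the classification persists for a semantics based on density operators, or for dynamic extensions of the logic.

\end{document}
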